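\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Shortest time for creating the NOON state of Bose atoms in a double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, to leading order in the atom number $N$, the shortest time in which a condensate in a double-well potential can be turned into the NOON state. The interaction is repulsive and bounded by $U_0$, while the hopping and the tilt may be varied at will. For every fixed fidelity between $1/2$ and $1$ this time is proved to be $(2+o(1))\ln N/(U_0N)$. We construct a protocol that attains it without addressing individual atoms. We also show that no protocol that is faster by a fixed fraction exceeds the trivial fidelity $1/2$ at large $N$. The result is twice the speed limit set by the growth of quantum fluctuations. The latter limit is shown to be attained by the twin-Fock state.
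\end{abstract}
\maketitle

\section{Introduction}
\label{sec0}

The NOON state, in which $N$ bosons all occupy one or the other of two modes, gives the best phase sensitivity available to a two-mode interferometer \cite{Pezz18}. It is destroyed by the loss of a single atom, so its attainable size depends on how fast it can be made. For the two-site Bose-Hubbard model the natural unit of time is $1/g$, where $g=U_0N/2$ and $U_0$ is the largest available interaction constant. In these units evolution under the interaction alone needs a time proportional to $N$ \cite{Molm99}. Bychek, Maksimov and Kolovsky \cite{Bych18} proposed an adiabatic passage of repulsive atoms through an excited state phase transition, and found numerically that its duration is also proportional to $N$. Counterdiabatic driving accelerates passages of this kind \cite{Hato18,Deng24}, and numerical optimization of a bounded hopping gives high fidelity at times proportional to $N^{1/3}$ \cite{Cane11,Wen26}.

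Times of order $\ln N$ become possible near an unstable fixed point. Free evolution from such a point yields a broad cat-like state rather than the NOON state \cite{Mich03,Zhan24}. For distinguishable qubits with arbitrarily fast rotations, Yin \cite{Yin24} proved a lower bound of order $\ln N$ for the related task of Greenberger-Horne-Zeilinger encoding, and gave a numerically accurate protocol of duration $\ln^2N$. Shou, Mooney, Upadhyaya and Gorshkov \cite{Shou26} then proved that a time of order $\ln N$ suffices for fidelity $1-o(1)$. Their construction uses a control qubit and two separately addressed registers, so it does not apply to identical atoms in two modes. It also leaves the optimal prefactor undetermined.

In this paper we prove that the logarithmic time can be reached with the three parameters of the double well alone, and we determine the prefactor exactly. The shortest time is $\ln N/g$ to leading order. This is twice the time needed to build up macroscopic fluctuations, so the matching lower bound requires a new argument. All results are analytic and concern the limit of large $N$.

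\section{System overview}
\label{sec1}

An even number $N$ of atoms is described by
\begin{align}
\widehat H&=-\frac J2(\hat a_2^\dag\hat a_1+\hat a_1^\dag\hat a_2)
+\frac U2\sum_{l=1,2}\hat n_l(\hat n_l-1)+\delta(\hat n_2-\hat n_1)\nonumber\\
&=U\hat S_z^2-J\hat S_x+2\delta\hat S_z+{\rm const},
\label{a1}
\end{align}
where $\hat{\bf S}$ is a spin of length $S=N/2$ with $\hat S_z=(\hat n_2-\hat n_1)/2$. A protocol is a piecewise constant choice of $U(t)\in[0,U_0]$, $J(t)\ge0$ and $\delta(t)$. As in Refs.~\cite{Yin24,Shou26}, the single-particle terms are not bounded. The initial state is a condensate, that is, a spin coherent state. We consider two targets,
\begin{equation}
|NOON\rangle=\frac{|N,0\rangle+|0,N\rangle}{\sqrt2},\quad
|TF\rangle=\Big|\frac N2,\frac N2\Big\rangle ,
\end{equation}
the second being the twin-Fock state. Let $T_{NOON}(F)$ and $T_{TF}(F)$ be the infima of the durations of protocols that give a squared overlap of at least $F$ with the target. Our result is that, for fixed $F$ and $N\to\infty$,
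\begin{align}
T_{NOON}(F)&=\big(1+o(1)\big)\frac{\ln N}{g}, & \tfrac12<F<1,\label{main1}\\
T_{TF}(F)&=\big(1+o(1)\big)\frac{\ln N}{2g}, & 0<F<1.\label{main2}
\end{align}
The value $F=1/2$ is already reached by the condensate $|N,0\rangle$. Thus the best fidelity to the NOON state jumps from $1/2$ to $1$ at $gT=\ln N$. The upper bounds are proved in Secs.~\ref{sec2} and \ref{sec3}. The lower bounds are proved in Sec.~\ref{sec4}, and they hold even if $U(t)$ ranges over $[-U_0,U_0]$.

We use the notation
\begin{equation}
L=\ln N,\quad \hbar=\frac2{N+1},\quad
\hat{\bf s}=(\hat x,\hat y,\hat z)=\hbar\hat{\bf S},
\end{equation}
and the time $\tau=U_0t/\hbar=gt(1+1/N)$. The Schr\"odinger equation becomes $i\hbar\partial_\tau\psi=\hat h\psi$, where $\hat h$ equals $u\hat z^2$ plus linear terms and $u=U/U_0$. The letter $C$ denotes constants independent of $N$. States are compared in norm, up to a global phase.

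Strong pulses of $J$ and $\delta$ produce any rotation in arbitrarily short time. By the Trotter formula at fixed $N$, any Hamiltonian
\begin{equation}
\label{a2}
\hat h=\sum_iu_i({\bf n}_i\cdot\hat{\bf s})^2+{\bf B}\cdot\hat{\bf s},\quad
u_i\ge0,\quad\sum_iu_i\le1,
\end{equation}
with unit vectors ${\bf n}_i$ and piecewise continuous coefficients can therefore be realized with arbitrarily small error and extra time (compare Ref.~\cite{Liu11}). Since $\hat{\bf s}^2$ is a constant, every quadratic Hamiltonian with bounded coefficients takes the form (\ref{a2}) after being slowed down by a constant factor.

Protocols can also be reversed. The matrix (\ref{a1}) is real and symmetric in the Fock basis, so reversing the order of the pulses transposes the propagator. If a protocol maps $\psi$ to $\chi$, the reversed one maps $\chi^*$ to $\psi^*$ with the same error, and the interaction stays repulsive. Both targets are real. For the upper bounds it is thus enough to reach $|TF\rangle$ in time $\tau=L/2+o(L)$, once from the condensate and once from the NOON state.

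\section{Pseudo-classical approach}
\label{sec2}

We represent a state by $\psi(\phi)=\sum_nc_ne^{in\phi}/\sqrt{2\pi}$, where $n$ is the eigenvalue of $\hat S_z$. The twin-Fock state is the constant function. For $|n|\le S$ one has exactly
\begin{equation}
\label{b1}
\hat z=-i\hbar\partial_\phi,\quad
\hat x+i\hat y=e^{i\phi/2}\sqrt{1-\hat z^2}\,e^{i\phi/2},
\end{equation}
and we extend the spin operators by zero to $|n|>S$. Away from $z=\pm1$, a symmetrized quadratic $\hat h$ is then, up to $O(\hbar^2)$, the Weyl quantization of the classical function $h(\phi,z)$ obtained by setting $x+iy=\sqrt{1-z^2}\,e^{i\phi}$. In this section we show that a wide class of states near the equator can be turned into $|TF\rangle$ in time $o(L)$.

{\em Accuracy of the WKB approximation.} Let $\psi=Ae^{iW/\hbar}$, where $W$ is real, $|W'|\le1/2$, and $W''$ and $W'''$ are bounded. Primes denote derivatives with respect to $\phi$. Suppose that near the support of $A$
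\begin{equation}
\label{b2}
\partial_\tau W+h(\phi,W')=0,\quad
\partial_\tau A+VA'+\tfrac12V'A=0,
\end{equation}
where $V=\partial_zh(\phi,W')$. Then $\psi$ differs from the exact solution with the same initial value by at most
\begin{equation}
\label{b3}
C\hbar\int\|A\|_{H^2}\,{\rm d}\tau ,
\end{equation}
where $\|A\|_{H^2}=\|A\|+\|A'\|+\|A''\|$.

To see this, take a smooth compactly supported function $k(z)=\int\tilde k(t)e^{itz}{\rm d}t$. The operator $e^{ij\phi/2}k(\hat z)e^{ij\phi/2}$ maps $\psi$ to
\[
\int\tilde k(t)\,e^{ij(\phi+\hbar t/2)}\psi(\phi+\hbar t)\,{\rm d}t .
\]
Factor out $e^{iW(\phi)/\hbar}$ and expand the rest to first order in $\hbar$. The Taylor remainder has norm at most $C\hbar^2(1+|t|)^4\|A\|_{H^2}$, which is integrable against $|\tilde k|$. Choosing a cutoff for $k$ shows that the part of $\psi$ with $|\hat z|>2/3$ has norm $O(\hbar^2\|A\|_{H^2})$. We may therefore smooth the symbol near the poles. To the same accuracy we get
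\[
\hat h\psi=e^{iW/\hbar}\big[hA-i\hbar(VA'+\tfrac12V'A)\big],
\]
and Duhamel's formula gives (\ref{b3}).

{\em Removal of the phase.} Fix $\sigma>0$. Let $A$ be bounded in $H^2$ uniformly in $N$. Let $W$ be real on the real axis, $2\pi$-periodic, and holomorphic with $|W|\le\zeta$ in the strip $|{\rm Im}\,\phi|\le\sigma$, where $\zeta\to0$ as $N\to\infty$. We claim that
\begin{equation}
\label{b4}
Ae^{iW/\hbar}\longleftrightarrow A
\quad\mbox{in time } O(\ln L),
\end{equation}
in either direction and with error $o(1)$. Since $W$ must be cancelled to precision $o(\hbar)$, we use a Newton iteration of the kind familiar from KAM theory.

One cycle of the iteration is as follows. Take a small $d>0$, put $\rho=e^{-(\sigma-d)}$, and define a moving coordinate $\theta$ by
\begin{equation}
\label{b5}
e^{i\phi}=\frac{e^{i\theta}-c}{1-c^*e^{i\theta}}
=-c+(1-|c|^2)\sum_{k\ge1}(c^*)^{k-1}e^{ik\theta}.
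\end{equation}
The parameter $c(\tau)$ goes from $0$ to $\rho$, then around the circle $c=\rho e^{i\alpha}$ with $\dot\alpha=1$, and then back to $0$. At fixed $\theta$ the velocity $\dot\phi$ has the form $v=v_0+v_1\cos\phi+v_2\sin\phi$, with coefficients that are bounded when $\rho$ stays away from $1$. We apply
\begin{equation}
\label{b6}
h=(v_0+v_1x+v_2y)z+2\,{\rm Re}[\beta(x+iy)] .
\end{equation}
The field $\beta$ vanishes on the radial parts of the path. On the circle it is expressed through the Fourier coefficients of the initial phase,
\begin{equation}
\label{b7}
\beta(\alpha)=\frac1{2\pi(1-\rho^2)}\sum_{k\ge1}W_k\,\rho^{1-k}e^{i(k-1)\alpha}.
\end{equation}
Since $|W_k|\le\zeta e^{-\sigma k}$, we have $|\beta|\le C\zeta/d$. The cycle takes a time $O(1)$.

In the coordinate $\theta$ the first of Eqs.~(\ref{b2}) reads
\begin{gather}
\partial_\tau W+w+{\cal E}=0,\quad w=\beta e^{i\phi}+\beta^*e^{-i\phi},\label{b8}\\
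{\cal E}=(\sqrt{1-z^2}-1)[(v-v_0)z+w],\nonumber
\end{gather}
where $z=I\,\partial\theta/\partial\phi$ and $I=\partial_\theta W$. By (\ref{b5}) and (\ref{b7}), the integral of $w$ over the cycle at fixed $\theta$ equals the initial $W(\theta)$ up to a constant. Only the contribution of ${\cal E}$ survives.

In the strip of half-width $\sigma-2d$, the functions $e^{\pm i\phi}$ are $O(1/d)$ and $\partial\theta/\partial\phi$ is bounded. Hence $|{\cal E}|\le Cd^{-C}(|I|+\zeta)^3$ for small $I$. By Cauchy's estimate, $\partial_\theta{\cal E}$ obeys a bound of the same form in the strip $\sigma-3d$. Consider the characteristics
\[
\dot\theta=\partial_I{\cal E},\quad \dot I=-\partial_\theta(w+{\cal E})
\]
that start in the strip $\sigma-4d$. If $\zeta$ is below a sufficiently high power of $d$, they keep $|I|\le Cd^{-C}\zeta$, and they shift $\theta$ by at most $Cd^{-C}\zeta^2\ll d$. They therefore cover the strip $\sigma-6d$ one-to-one, and $W$ remains holomorphic there. Integrating (\ref{b8}), we find that after the cycle $W$ is a constant plus $O(d^{-C}\zeta^3)$ in this strip.

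We repeat the cycle with $d_j=2^{-j}\sigma/24$, $j=0,1,\dots$, each time using the current strip. Its half-width never falls below $\sigma/2$. The bounds on the phase satisfy $\zeta_{j+1}\le C2^{Cj}\zeta_j^3$, so $\zeta_j\le\zeta^{2^j}$ for large $N$. After $O(\ln L)$ cycles $\zeta_j\le N^{-2}$, and the phase is negligible.

In cycle $j$ the amplitude is transported by a map that differs from the identity by $O(d_j^{-C}\zeta_j^2)$, together with its first three derivatives. These differences sum to $o(1)$. Hence $A$ stays bounded in $H^2$ and returns to its initial value up to $o(1)$. The error (\ref{b3}) is $O(\hbar\ln L)$. This proves one direction of (\ref{b4}). The other follows by reversal, because conjugation in the Fock basis, $\psi(\phi)\to\psi^*(-\phi)$, preserves our assumptions.

{\em Flattening of the amplitude.} Next we claim that, for normalized $A$ bounded in $H^2$ and any fixed $\epsilon>0$,
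\begin{equation}
\label{b9}
A\longrightarrow|TF\rangle\quad\mbox{in time } O(\sqrt L),
\end{equation}
with error $\epsilon+o(1)$. We move the density by imprinting a phase. The same idea underlies the controllability results of Ref.~\cite{Beau24} for the Schr\"odinger equation on a torus.

Consider the functions
\[
A_0=e^{if}\sqrt{(1+G'')/2\pi},
\]
where $f$ and $G$ are real trigonometric polynomials and $1+G''>0$. They are dense among normalized states. A bounded set in $H^2$ is precompact in norm, so $A$ lies within $\epsilon$ of one of finitely many such functions, chosen independently of $N$.

Put $\zeta=L^{-1/2}$ and use (\ref{b4}) to imprint $W=\zeta G-\hbar f$ on $A_0$. The state now has a real amplitude and the phase $\zeta G/\hbar$. Apply $h=z^2$ for the time $1/(2\zeta)$. The characteristics $\phi+2\zeta\tau G'(\phi)$ do not cross, and their final Jacobian is $1+G''$. The amplitude thus becomes $1/\sqrt{2\pi}$, with an error (\ref{b3}) of order $\hbar\sqrt L$. The final $W$ is $\zeta$ times a fixed periodic analytic function, and a second use of (\ref{b4}) removes it. This proves (\ref{b9}).

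\section{Motion along the separatrix and preparation of the NOON state}
\label{sec3}

It remains to bring the NOON state and the condensate to the form required in (\ref{b4}). Each wave packet has to be stretched from length $\sqrt\hbar$ to a length of order one. To stretch both packets of the NOON state at the maximal rate, we send them to the same hyperbolic point from opposite sides. We use
\begin{align}
h_1&=\tfrac12(y+z)^2+x-1=yz-\tfrac12(1-x)^2,\label{c1}\\
h_2&=\tfrac12(y+z)^2+\tfrac12x^2-\tfrac12=yz .\label{c2}
\end{align}
The first is the static junction with $U=U_0$, $\delta=0$ and $J\approx g$, studied in Ref.~\cite{Mich03}, in a rotated frame. It has the form (\ref{a2}) with ${\bf n}=(0,1,1)/\sqrt2$. The second has to be slowed down by the factor $3/2$. Near the point $\phi=z=0$ both equal $\phi z$ plus terms of fourth and higher order.

Let $\psi$ be the coherent state along ${\bf n}$. Rotations turn the condensate into $\psi$, and the NOON state into $[\psi(\phi)+\psi(-\phi)]/\sqrt2$. The reflection $\phi\to-\phi$ commutes with $\hat h_1$, $\hat h_2$ and $\hat x$, so it suffices to follow $\psi$. We fix an error $\epsilon>0$ and a number $0<\mu<1/10$.

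{\em Approach to the hyperbolic point.} The level set $h_1=0$ contains ${\bf n}$ and avoids $z=\pm1$. Its only fixed point is the origin. Hence ${\bf n}$ lies on the stable separatrix, which near the origin has the form $\phi=O(z^3)$.

We first apply $h_1$ for a time $\tau_0$ independent of $N$. Over a fixed time a Gaussian packet of width $\sqrt\hbar$ stays Gaussian up to an error $o(1)$. Its center follows the classical trajectory and its shape follows the linearized flow \cite{Hepp74}. The state is therefore proportional to
\begin{equation}
\label{c3}
\exp\Big\{\frac i\hbar\Big[z_c(\phi-\phi_c)+\frac Z2(\phi-\phi_c)^2\Big]\Big\},
\end{equation}
with ${\rm Im}\,Z>0$ and width $\ell_0=\sqrt{\hbar/{\rm Im}\,Z}$. The linearized flow aligns every direction except the tangent to the stable separatrix with the $\phi$ axis. The direction $(1,Z)$ is not real, so it is not that tangent. Thus $Z$, $\phi_c$ and $z_c$ all tend to zero as $\tau_0$ is increased.

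Choose $\xi_0$ so large that a smooth cutoff of (\ref{c3}) to $|\phi-\phi_c|\le\xi_0\ell_0$ changes the state by less than $\epsilon$. The result is a WKB state on the line $z=z_c+{\rm Re}\,Z\,(\phi-\phi_c)$.

Before making the cutoff, we rotate about $x$ by an angle $\vartheta=O(\sqrt\hbar)$. This shifts $\phi_c$ by approximately $-\vartheta z_c$, across the separatrix, and changes $Z$ by $o(1)$. We choose $\vartheta$ so that the line meets the stable separatrix at $\phi_*=\phi_c-2\xi_0\ell_0$. The amplitude is then supported on
\begin{equation}
\label{c4}
\phi=\phi_*+\ell_0\xi,\quad \xi_0\le\xi\le3\xi_0 .
\end{equation}
This offset will make the packet and its mirror image end on disjoint arcs.

{\em Stretching.} Let $r$ be a small absolute constant. We reset the clock, put $\ell(\tau)=\ell_0e^\tau$, and apply $h_1$ for a time $\tau_1$ and then $h_2$ for the time $\tau_2=\mu L$. We stop when $\xi_0\ell=r/32$, so that
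\begin{equation}
\label{c5}
\tau_1+\tau_2=L/2+O(1).
\end{equation}

In the complex domain $|\phi|,|z|\le r$, both flows read $\dot\phi=\phi+O(r^3)$ and $\dot z=-z+O(r^3)$. Trajectories cross $|\phi|=r$ only outwards and $|z|=r$ only inwards. Consider a holomorphic graph $z=p(\phi)$ over the disk $|\phi|\le r$ with $|p|\le r$ and $|p'|\le1$. Along a trajectory its slope obeys
\[
\frac{{\rm d}p'}{{\rm d}\tau}=-h_{\phi\phi}-2h_{\phi z}p'-h_{zz}p'^2=-2p'+O(r^2),
\]
so $|p'|\le1$ is preserved. The part of the curve that stays in the domain therefore remains such a graph at all times (Hadamard's graph transform).

For large $\tau_0$ our initial line is such a graph. We obtain a solution of (\ref{b2}) with $W'=p$, whose derivatives are bounded for $|\phi|\le r/2$ uniformly in $\tau$, $\tau_0$ and $N$. Under $h_2$ we have $\dot z=-z\sqrt{1-z^2}\cos\phi$. Hence at the end
\begin{equation}
\label{c6}
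|p(\phi)|\le re^{-\tau_2/2}=rN^{-\mu/2},\quad|\phi|\le r .
\end{equation}

We turn to the amplitude. Let $(\phi_*,z_*)$ be the characteristic that starts on the stable separatrix. Under $h_1$ its distance from the origin is $O(re^{-\tau/2})$. Under $h_2$ this distance grows by at most $N^{2\mu}$, so it remains a negative power of $N$ because $\mu<1/10$.

Let $\Delta(\xi,\tau)=\phi-\phi_*$ for the characteristic that starts at $\phi_*+\ell_0\xi$, with complex $|\xi|\le4\xi_0$. The local stretching rate is
\[
V'=1+O\big[(|\phi_*|+|z_*|+|\Delta|)^2\big].
\]
Since $|\Delta|$ grows exponentially, the correction integrates to $O(r^2)$ as long as $|\Delta|\le r/4$. Therefore
\begin{equation}
\label{c7}
\Delta=\ell\xi\,[1+O(r^2)],\quad\partial_\xi\Delta=\ell\,[1+O(r^2)],
\end{equation}
which also shows that $|\Delta|\le r/4$ holds until the end. By Cauchy's estimate the higher $\xi$-derivatives of $\Delta$ are $O(\ell)$ on the interval (\ref{c4}). Thus $\|A\|_{H^2}\le C\ell^{-2}$, with $C$ independent of $\tau_0$. The error (\ref{b3}) is at most
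\[
C\hbar/\ell_0^2=C\,{\rm Im}\,Z ,
\]
and we fix $\tau_0$ so that it is below $\epsilon$. By (\ref{c7}), the final amplitude is bounded in $H^2$ and supported on the arc ${\cal I}=[r/40,r/8]$. Its mirror image is supported on $-{\cal I}$.

{\em Joining the two arcs.} To use (\ref{b4}) we need one analytic phase on the whole circle. Set $W(0)=0$, so that $|W|\le N^{-\mu/2}$ for $|\phi|\le r$. The function $W(\arcsin t)$ is holomorphic for $|t|\le r/2$. Let $q(t)$ be its Taylor polynomial of degree $\lceil5L\rceil$. Then $|q(\sin\phi)-W|\le N^{-3}$ on $[0,r/4]$, and $|q(\sin\phi)|\le N^{C_0}$ for all real $\phi$, with some constant $C_0$.

Take a fixed trigonometric polynomial $0\le\chi\le1$ with $\chi\ge2/3$ on ${\cal I}$ and $\chi\le1/3$ outside $(0,r/4)$. By Hoeffding's inequality, the function
\[
\Theta(\phi)=\sum_{j>M/2}\binom Mj\chi^j(1-\chi)^{M-j}\in[0,1]
\]
is within $e^{-M/18}$ of $1$ on ${\cal I}$, and within $e^{-M/18}$ of $0$ outside $(0,r/4)$. Choose $M=O(L)$ with $e^{-M/18}\le N^{-C_0-3}$, and put
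\begin{equation}
\widetilde W(\phi)=\Theta(\phi)q(\sin\phi)+\Theta(-\phi)q(-\sin\phi).
\end{equation}
This function reproduces the phases of both packets to $O(N^{-3})$. It is a trigonometric polynomial of degree at most $CL$, bounded by $2N^{-\mu/2}$ on the real axis. By Bernstein's inequality it is bounded by $2N^{C\sigma-\mu/2}$ in the strip of half-width $\sigma$. For a small fixed $\sigma$ this tends to zero.

Now (\ref{b4}) and (\ref{b9}) apply, both to the single packet and to the pair. They produce $|TF\rangle$ with total error $O(\epsilon)+o(1)$ in the time
\begin{equation}
\tau_0+\tau_1+\tfrac32\tau_2+O(\sqrt L)=\tfrac12(1+\mu)L+O(\sqrt L).
\end{equation}
The NOON state is created by running the protocol for the condensate and then the reversed protocol for the NOON state. Since $\epsilon$ and $\mu$ are arbitrarily small, the upper bounds in (\ref{main1}) and (\ref{main2}) follow.

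\section{Speed limit and fidelity to the NOON state}
\label{sec4}

We now consider an arbitrary protocol. In a rotating frame the linear terms disappear, and $\hat h=u({\bf n}\cdot\hat{\bf s})^2$ with time-dependent ${\bf n}$ and $|u|\le1$. The Heisenberg equation is $\dot{\hat{\bf s}}=Q(\hat{\bf s},\hat{\bf s})$, where
\begin{equation}
\label{d1}
Q({\bf A},{\bf B})=u[({\bf n}\cdot{\bf A})({\bf n}\times{\bf B})+({\bf n}\times{\bf A})({\bf n}\cdot{\bf B})].
\end{equation}

{\em Growth of fluctuations.} Let $\bar{\bf s}=\langle\hat{\bf s}\rangle$, and let $D=\langle\hat{\bf s}^2\rangle-\bar{\bf s}^2$ be the total variance. Equation (\ref{d1}) gives
\[
\dot D=-4u\,{\rm Cov}\big({\bf n}\cdot\hat{\bf s},\,(\bar{\bf s}\times{\bf n})\cdot\hat{\bf s}\big),
\]
with the symmetrized covariance. The two directions are orthogonal and $|\bar{\bf s}|\le1$, so $|\dot D|\le2D$. A coherent state evolved forwards or backwards therefore has
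\begin{equation}
\label{d2}
D\le\hbar e^{2|\tau|}.
\end{equation}

For $\tau\le(1/2-\eta)L$ with fixed $\eta>0$ we get $D\to0$. Along a subsequence the state then concentrates at one point of the sphere. If this point is off the equator, the overlap with $|TF\rangle$ vanishes. If it is on the equator, the $k$ copies of the state rotated about $z$ by multiples of $2\pi/k$ are asymptotically orthogonal and have equal overlaps with $|TF\rangle$. The fidelity is then at most $1/k+o(1)$ for every $k$. This completes the proof of (\ref{main2}).

For the NOON state, Eq.~(\ref{d2}) gives only half of (\ref{main1}). The full bound rests on the following statement.

{\em Localization. Fix $0<\eta<1$ and $c>0$. Consider a sequence of protocols with $N\to\infty$ and durations $\tau_f\le(1-\eta)L$. If each final state has an overlap of modulus at least $c$ with some coherent state, then $D(\tau_f)\to0$.}

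A fidelity $F>1/2$ requires overlaps of at least $\sqrt{2F}-1$ with both $|N,0\rangle$ and $|0,N\rangle$. This is incompatible with $D\to0$, so the statement implies the lower bound in (\ref{main1}).

To prove it we approximate the Heisenberg operators by polynomials of bounded degree in the initial quantum fluctuations. Such polynomials turn out to be unable to focus one part of the state while spreading the rest. We need three ingredients.

{\em (i) Nested commutators.} Write ${\rm ad}_AB=[A,B]$. For each fixed $k$ and each component $i$,
\begin{equation}
\label{d3}
\|{\rm ad}^k_{\hat s_i(\tau)}\hat S_\pm\|\le C_kN^{3/2}(\hbar e^\tau)^k .
\end{equation}
The argument is an operator-growth estimate in the spirit of Ref.~\cite{Yin20}, but we need the exact rate. Expand operators in the multipoles $T_{lm}$ with axis ${\bf n}$, orthonormal in the Hilbert-Schmidt norm $\|\cdot\|_2$. Their standard recurrence gives
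\begin{gather*}
[({\bf n}\cdot\hat{\bf S})^2,T_{lm}]=m(\beta_{l+1,m}T_{l+1,m}+\beta_{lm}T_{l-1,m}),\\
\beta_{lm}^2=\frac{(l^2-m^2)[(N+1)^2-l^2]}{4l^2-1}.
\end{gather*}
The rank $l$ does not depend on the axis. The evolution thus couples only adjacent ranks $l-1$ and $l$, with strength at most
\[
\max_m\hbar|m|\beta_{lm}\le\frac{l^2}{\sqrt{4l^2-1}}\le\frac{l+1}2 .
\]

Let ${\cal U}$ be the propagator, let $O_l$ be the rank-$l$ part of ${\cal U}\hat S_\pm{\cal U}^\dag$, and put $B_l=e^{\kappa l}\|O_l\|_2$ with $\kappa(\tau)>0$. Then
\begin{align*}
\frac{\rm d}{{\rm d}\tau}\sum_lB_l^2
&\le2\dot\kappa\sum_llB_l^2+2\sinh\kappa\sum_l(l+1)B_lB_{l-1}\\
&\le\sum_l\big[2l\dot\kappa+(2l+3)\sinh\kappa\big]B_l^2 .
\end{align*}
Choose $\dot\kappa=-\sinh\kappa$ with $\kappa(0)=1$. Then $\sum_lB_l^2$ grows by at most the factor $e^3$ and remains $O(N^3)$. Moreover $\kappa\ge2\tanh(1/2)\,e^{-\tau}$. On rank $l$ the map ${\rm ad}_{\hat S_i}$ has norm $l$, and $l^k\le k!\,\kappa^{-k}e^{\kappa l}$. This gives (\ref{d3}).

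{\em (ii) An algebraic fact.} Let $X$ be a nonconstant Hermitian polynomial in bosonic operators $b$ and $b^\dag$, with ${\rm ad}_X^kb={\rm ad}_X^kb^\dag=0$ for some $k$. Then no nonzero normalizable vector $v$ satisfies $\langle v|X|m\rangle=0$ for all number states $|m\rangle$.

We use two theorems of Dixmier on the Weyl algebra, that is, the algebra of polynomials in $b$ and $b^\dag$ (Theorems 9.1 and 8.10 of Ref.~\cite{Dixm68}). First, a nonconstant element whose ${\rm ad}$ is locally nilpotent has the form $f(q)$. Here $f$ is a polynomial, and $q$ belongs to a generating pair with $[q,p]=i$. Second, all automorphisms are generated by the shears $q\to q+\lambda p^j$ and $p\to p+\lambda q^j$. The first theorem applies to $X$ by the Leibniz rule.

The pair can be taken Hermitian. The commutant of $X=f(q)$ is $\mathbb C[q]$, and it is closed under conjugation. Hence $q^\dag$ is an affine function of $q$. We replace $q$ by whichever of $q+q^\dag$ and $i(q-q^\dag)$ is nonconstant, and rescale $p$. Now $[q,p^\dag]=i$, so $p-p^\dag\in\mathbb C[q]$ and we may replace $p$ by its Hermitian part.

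By the second theorem, $(q,p)$ arises from the usual quadratures $(q_0,p_0)$ by alternating affine maps with steps $q\to q+G(p)$, where $\deg G\ge2$. After merging factors we may assume that every intermediate affine map mixes $q$ into $p$. By induction $\deg p\ge\deg q$ before each nonlinear step, so the step makes the leading form of $q$ a multiple of a power of that of $p$. Consequently, unless both elements are linear, the leading form of one is a multiple of a power of the leading form of the other.

For a Hermitian pair the leading forms are real, so this multiple is real. A real shear then lowers $\deg q+\deg p$. Repeating this, we see that $(q,p)$ is obtained from $(q_0,p_0)$ by real shears and a real affine map. Each of these is implemented by a unitary operator that preserves the Schwartz space. Thus $X={\cal V}^\dag f(q_0){\cal V}$ with such a unitary ${\cal V}$. The condition on $v$ extends by continuity from number states to Schwartz vectors and gives $f(q_0){\cal V}v=0$. Since $f$ has finitely many zeros, $v=0$.

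{\em (iii) Polynomial approximation.} Choose the $z$ axis along the initial spin and use the Holstein-Primakoff representation $\hat S_z=S-\hat m$, $\hat S_+=\sqrt{N-\hat m}\,b$, where $\hat m=b^\dag b$. Spin operators are extended by zero to $\hat m>N$. The initial state is the vacuum $|0\rangle$.

Fix a degree $K$. Let ${\bf P}(0)$ be $\hat{\bf s}$ with the square root expanded and terms of degree above $K$ dropped. Define a vector of Hermitian polynomials by
\begin{equation}
\label{d4}
\dot{\bf P}=[Q({\bf P},{\bf P})]_K ,
\end{equation}
where $[\cdot]_K$ discards the terms of degree above $K$ after the product has been brought to normal order. For $P_i=\sum P_{i,jl}\,b^{\dag j}b^l$ and $R\ge1$, put
\begin{equation}
|{\bf P}|_R=\sum_i\sum_{j+l\ge1}|P_{i,jl}|R^{j+l},
\end{equation}
and denote the constant term by ${\bf P}^0$.

Reordering never raises the degree. As long as $|{\bf P}^0|\le2$, the growth rate of $|{\bf P}|_R$ is therefore at most $C|{\bf P}|_R+C_K|{\bf P}|_R^2$, with an absolute $C$. In particular,
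\begin{equation}
\label{d5}
\frac{\rm d}{{\rm d}\tau}|{\bf P}|_R\le C_1|{\bf P}|_R
\quad\mbox{while}\quad|{\bf P}|_R\le1/C_K ,
\end{equation}
where $C_1$ does not depend on $K$ or $R$.

Suppose that $|{\bf P}^0|\le2$ and $|{\bf P}|_R\le1$ up to a time $\tau\le L$, where $R\le N^{1/4}$ is a fixed positive power of $N$. Then the error ${\bf E}=\hat{\bf s}(\tau)-{\bf P}(\tau)$ obeys
\begin{equation}
\label{d6}
\|{\bf E}\,e^{-\hat m}\|\le C_KN^{C_2}R^{-K},
\end{equation}
with $C_2$ independent of $K$.

Indeed, $\dot{\bf E}$ is the sum of $Q(\hat{\bf s},{\bf E})$, $Q({\bf E},{\bf P})$ and the discarded terms. After multiplication by $e^{-\hat m}$, the discarded terms and the initial error are $O(R^{-K})$. The first term is bounded by $C\|{\bf E}e^{-\hat m}\|$, because $\|\hat s_i\|\le1$. On the subspace $\hat m\le R$ the same bound holds for the second term. There $e^{\hat m}P_ie^{-\hat m}$ has norm at most $3$, since $e\sqrt{R+K}\le R$. On $\hat m>R$ the second term is $O(e^{-R/2})$, because $\hat{\bf s}$ is bounded and ${\bf P}$ has bounded coefficients. Gronwall's inequality gives (\ref{d6}).

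{\em Proof of localization.} Put
\[
j_*=\lceil12C_1/\eta\rceil,\quad k=\lceil2/\eta\rceil,\quad R_j=N^{2^{-j-2}},
\]
and divide the protocol at the times $\tau_j=j\tau_f/j_*$. Choose $K$ so large that the right-hand side of (\ref{d6}) with $R=R_{j_*}$ is at most $N^{-k-2}$ for large $N$. We show by induction that, for large $N$,
\begin{equation}
\label{d7}
|{\bf P}(\tau_j)|_{R_j}\le N^{-\eta/6},\quad j=0,\dots,j_* .
\end{equation}

For $j=0$ the left-hand side is $O(N^{-1/4})$. Assume (\ref{d7}) up to some $j<j_*$. By (\ref{d5}), $|{\bf P}|_{R_j}\le N^{-\eta/12}$ on $[\tau_j,\tau_{j+1}]$. The condition $|{\bf P}^0|\le2$ cannot be the first to fail, since (\ref{d6}) keeps ${\bf P}^0$ within $o(1)$ of $\langle0|\hat{\bf s}(\tau)|0\rangle$. Thus (\ref{d6}) holds up to $\tau_{j+1}$. We claim that at $\tau=\tau_{j+1}$
\begin{equation}
\label{d8}
|{\bf P}|_1\le N^{-\eta/3}.
\end{equation}
This closes the induction, because the Cauchy-Schwarz inequality gives $|{\bf P}|_{R_{j+1}}^2\le|{\bf P}|_1|{\bf P}|_{R_j}$.

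Suppose that (\ref{d8}) fails along a subsequence. Then some component has $\lambda=|P_i|_1\ge N^{-\eta/3}/3$. If $\tau\le\tau_f/2$, let $v_N=|0\rangle$. Otherwise let $v_N$ be the final coherent state evolved back to time zero. In both cases $|\langle v_N|0\rangle|\ge c$, and at time $\tau$ this state is separated from a coherent state by a time of at most $\tau_f/2$. By (\ref{d2}),
\[
\|(\hat s_i(\tau)-\bar s)v_N\|^2\le2N^{-\eta},
\]
where $\bar s=\langle v_N|\hat s_i(\tau)|v_N\rangle$. Define
\[
Y_N=\frac{\hat s_i(\tau)-\bar s}\lambda,\quad X_N=\frac{P_i-\bar s}\lambda .
\]
Then $\|Y_Nv_N\|\to0$. By (\ref{d6}), $\langle v_N|X_N|m\rangle\to0$ for every fixed $m$.

The nonconstant part of $X_N$ is normalized by $|X_N|_1=1$. The last relation with $m=0$ shows that its constant term is bounded as well. Along a further subsequence, $X_N$ converges to a nonconstant Hermitian polynomial $X$, and $v_N$ converges weakly to a vector $v\ne0$. They satisfy $\langle v|X|m\rangle=0$ for all $m$.

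On the other hand, $\hbar e^\tau\le2N^{-\eta}$, so (\ref{d3}) gives
\[
\|{\rm ad}_{Y_N}^k(\hat S_\pm/\sqrt N)\|\le CN^{1-2\eta k/3}\to0 .
\]
Apply this commutator to a fixed number state and replace the factors $Y_N$ by $X_N$ one at a time, starting from the right. By (\ref{d6}) each replacement costs $O(N^{-k-2}\lambda^{-k}\sqrt N)=o(1)$. On number states $\hat S_+/\sqrt N\to b$ and $\hat S_-/\sqrt N\to b^\dag$. Hence ${\rm ad}_X^kb={\rm ad}_X^kb^\dag=0$. This contradicts (ii) and proves (\ref{d8}).

At the final time, (\ref{d6}) and (\ref{d7}) give $\|(\hat s_i(\tau_f)-P_i^0)|0\rangle\|\to0$ for each $i$. Thus $D(\tau_f)\to0$, which completes the proof of (\ref{main1}).

\section{Decoherence effects}
\label{sec5}

Equation (\ref{main1}) fixes the largest NOON state compatible with particle losses. Following Ref.~\cite{Bych18}, let atoms leave each well through the Lindblad operators $\sqrt{2\gamma}\,\hat a_l$. A loss takes the system out of the $N$-particle sector for good. Within that sector the damping is a multiple of the identity. The fidelity of any protocol is therefore its loss-free value multiplied by $\exp(-2\gamma NT)$.

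Fix a required fidelity $1/2<F<1$. Reaching it takes at least the time (\ref{main1}), and in that time the loss-free fidelity can be brought arbitrarily close to $1$. For $g/\gamma\to\infty$ the largest attainable atom number thus satisfies
\begin{equation}
N_{\max}\ln N_{\max}=\big(1+o(1)\big)\frac g{2\gamma}\ln\frac1F .
\end{equation}
A protocol with $gT\propto N$ is limited to $N\sim\sqrt{g/\gamma}$. Noise in the control parameters is not included in this estimate.

\section{Conclusions}
\label{sec6}

We have shown that the shortest time for creating the NOON state in the two-site Bose-Hubbard model is $2\ln N/(U_0N)$ to leading order, for every fixed fidelity between $1/2$ and $1$. Repulsive interactions suffice, and access to attractive ones gives no gain at this order. The protocol passes through the twin-Fock state, which it also reaches in the shortest possible time.

In the language of qubits, the protocol prepares the Greenberger-Horne-Zeilinger state with a uniform Ising coupling and global rotations. For unit couplings, $U_0=2$, it takes $\ln N/N$. The squeezing stages of Ref.~\cite{Shou26} alone take more than $1.5\ln N/N$. That work treats the more general task of encoding an unknown qubit, and our lower bound is not claimed for its site-dependent couplings.

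The result is asymptotic, and we have not estimated the atom number at which the leading term takes over. The protocol assumes a known $N$. It also uses fast pulses of $J$ and $\delta$, although for all but a small fraction of its duration the junction is static. If $J$ and $\delta$ are restricted to values of order $g$, as in Refs.~\cite{Bych18,Wen26}, the lower bound still holds. Whether it can then be attained remains open.

\end{document}
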